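\documentclass[reprint,amsmath,amssymb,aps,prd]{revtex4-1}
\usepackage{hyperref}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\begin{document}
\title{Homogeneous magnetic universe without symmetry assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study Einstein-Maxwell fields with a cosmological constant $\Lambda$ and a magnetic field of constant strength $f$, assuming no Killing vector. If $\Lambda+f^2\geq0$ and the Poynting vector vanishes on one complete spacelike hypersurface, the spacetime developing from it is locally a product of two surfaces of constant curvature. The bound on $\Lambda$ is sharp. For $\Lambda+f^2>0$, a ball of finite radius already fixes the geometry around its center, and we find this radius to within 3.3\%. A single spherical cross section of the field also forces a product, with no condition on the Poynting vector.
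\end{abstract}
\maketitle

\section{Introduction}
The homogeneous magnetic field is the simplest model of a field that varies slowly on the scale of interest, be it near a star or between galaxies. In general relativity the field curves the spacetime, and it is not obvious which geometries can keep its strength constant. The Bonnor-Melvin universe \cite{Bonnor,Melvin} does not. \v{Z}ofka \cite{Zofka} added a cosmological constant and showed that a static, cylindrically symmetric solution with an axial field of constant strength must be the Pleba\'nski-Hacyan product of a Minkowski plane and a sphere \cite{PH}. Inhomogeneous cylindrical solutions \cite{Astorino,Lim,VZ1} and a homogeneous radial field \cite{VZ2} are also known. All these derivations start from three commuting Killing vectors.

Other uniqueness results trade the symmetry for a different restriction. Ortaggio \cite{Ortaggio} classified the non-null fields that also solve all higher-order theories. Their invariants are constant, and they are Kundt waves on product backgrounds. G\"urses, \c{S}i\c{s}man, and Tekin \cite{GST} showed that a smooth sphere carries no such wave of the Brinkmann form. For static solutions, a closed area-minimizing surface forces a product, locally \cite{CLS} and globally \cite{Farias}. Initial data also split near a suitably outermost marginally trapped sphere that saturates an area bound \cite{GM1,GM2,Mendes}.

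Here we show that the constancy of the field invariants leads to a product without staticity, cylindrical symmetry, an algebraic type, or an area condition. We only need a global hypothesis: either one cross section of the field is a sphere, or $\Lambda+f^2\geq0$ and there is one complete slice without energy flux. In the latter case no closed surface is assumed to exist. We first recall the known homogeneous fields, which will later show how far the hypotheses can be relaxed.

\section{Known homogeneous fields}
We consider a smooth, connected, oriented and time-oriented spacetime with
\begin{gather}
G_{\mu\nu}+\Lambda g_{\mu\nu}=2F_{\mu\rho}F_\nu{}^\rho-\tfrac12 g_{\mu\nu}F_{\rho\sigma}F^{\rho\sigma},\\
\dd F=\dd{\star F}=0.
\end{gather}
As in \cite{Zofka}, we call the field homogeneous if
\begin{equation}\label{hom}
F_{\mu\nu}F^{\mu\nu}=2f^2,\qquad \star F_{\mu\nu}F^{\mu\nu}=0,
\end{equation}
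with a constant $f>0$. Any field whose two invariants are constant and not both zero takes this form after a constant duality rotation. We put
\begin{equation}
K_\pm=\Lambda\pm f^2.
\end{equation}

At each point there is an orthonormal coframe with $F=f\,e^2\wedge e^3$ and $\star F=\pm f\,e^0\wedge e^1$. The kernel of $F$ is the timelike \emph{longitudinal} plane, and the kernel of $\star F$ is the spacelike \emph{transverse} plane orthogonal to it. Writing $h$ and $\gamma$ for the metrics of these planes, Einstein equations become
\begin{equation}\label{Einstein}
R_{\mu\nu}=K_-h_{\mu\nu}+K_+\gamma_{\mu\nu}.
\end{equation}
Since $\star F$ is closed, the transverse planes are integrable. We call their maximal connected integral surfaces the \emph{cross sections} of the field. They are oriented by $F$.

A \emph{rest slice} is a spacelike hypersurface whose normal observers measure no Poynting vector. Its normal is then an eigenvector of (\ref{Einstein}) and so is longitudinal. Equivalently, the transverse planes are tangent to the slice. By the momentum constraint, every time-symmetric slice is a rest slice.

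The basic solution is Bertotti's product \cite{Bertotti,Robinson},
\begin{equation}\label{product}
\dd s^2=h(K_-)+\gamma(K_+),
\end{equation}
of a Lorentzian and a Riemannian surface with constant curvatures $K_-$ and $K_+$, where $F$ is $f$ times the area form of $\gamma$. The universe of \cite{Zofka} is the case $K_-=0$.

Condition (\ref{hom}) alone does not imply (\ref{product}). It also holds for the Kundt waves \cite{PO,Ortaggio}
\begin{equation}\label{wave}
\dd s^2=-2\,\dd w\,\dd v+(K_-v^2+H)\,\dd w^2+\frac{4\,\dd\zeta\,\dd\bar\zeta}{(1+K_+|\zeta|^2)^2},
\end{equation}
where $H(w,\zeta,\bar\zeta)$ is harmonic in $\zeta$. It holds, too, for Ozsv\'ath's solution \cite{Ozsvath,AT}, which we write as
\begin{equation}\label{Ozs}
a^2\dd s^2=-z^2(\dd t+\sqrt8\,x\,\dd z)^2+\frac{\dd z^2}{z^2}+z^4\dd x^2+\frac{\dd y^2}{z^4},
\end{equation}
with $z>0$, $\Lambda=-3a^2/2$, and $f^2=7a^2/2$. In both cases $F$ is $f$ times the area form of the last two coordinates. We now turn to the equations governing an arbitrary homogeneous field.

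\section{General Einstein-Maxwell equations}
The forms $F$ and $\star F$ are closed and of rank two, and $F\wedge\star F\neq0$. By Darboux's theorem there are local coordinates with
\begin{equation}\label{Darboux}
\star F=f\,\dd x^0\wedge\dd x^1,\qquad F=f\,\dd y^1\wedge\dd y^2.
\end{equation}
The two kernels are orthogonal, so that
\begin{equation}\label{block}
\dd s^2=h_{ab}(x,y)\,\dd x^a\dd x^b+\gamma_{ij}(x,y)\,\dd y^i\dd y^j,
\end{equation}
and (\ref{hom}) gives $\det h=-1$ and $\det\gamma=1$. The cross sections are locally $x=const$. We introduce the traceless matrices
\begin{equation}
P_i=\tfrac12h^{-1}\partial_ih,\qquad Q_a=\tfrac12\gamma^{-1}\partial_a\gamma,
\end{equation}
which are self-adjoint with respect to $h$ and $\gamma$, respectively. Apart from those of $h$ and $\gamma$, the Christoffel symbols are
\begin{equation}
\begin{aligned}
\Gamma^a_{bi}&=(P_i)^a{}_b,&\Gamma^i_{ab}&=-(hP^i)_{ab},\\
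\Gamma^i_{ja}&=(Q_a)^i{}_j,&\Gamma^a_{ij}&=-(\gamma Q^a)_{ij},
\end{aligned}
\end{equation}
with $P^i=\gamma^{ij}P_j$ and $Q^a=h^{ab}Q_b$. It follows that $\nabla F=0$ at a point if and only if $P=Q=0$ there.

The determinant of the metric is constant and thus $R_{\mu\nu}=\partial_\rho\Gamma^\rho_{\mu\nu}-\Gamma^\rho_{\mu\sigma}\Gamma^\sigma_{\nu\rho}$. In $R_{ab}$, the term $-2(hP_iP^i)_{ab}$ coming from $\partial_i\Gamma^i_{ab}$ cancels against the quadratic terms, and similarly in $R_{ij}$. We obtain
\begin{align}
R_{ab}&=K_h h_{ab}-(h\,\partial_iP^i)_{ab}-\tr(Q_aQ_b),\label{Rab}\\
R_{ij}&=K\gamma_{ij}-(\gamma\,\partial_aQ^a)_{ij}-\tr(P_iP_j),\label{Rij}
\end{align}
where $K_h$ and $K$ are the Gaussian curvatures of the surfaces $y=const.$ and $x=const$. If $P=Q=0$ on an open set, then $h=h(x)$ and $\gamma=\gamma(y)$, and (\ref{Einstein}) shows that the metric is locally (\ref{product}).

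Let $S$ be a cross section and $\tilde S$ its universal cover. Two charts (\ref{Darboux}) are related by $x'=x'(x)$ and $y'=y'(y)$. The matrix $\partial x'/\partial x$ has unit determinant and is locally constant along $S$. The frames $\partial/\partial x^a$ therefore continue to a single frame over $\tilde S$ (they are parallel for the Bott connection of the foliation \cite{CC}). In this frame, a longitudinal vector field is simply a map $\tilde S\to\mathbb R^2$. From now on $\dd$, $\dv$, $\Delta$, and the dot product refer to $(\tilde S,\gamma)$.

Choose future-directed longitudinal null fields $l$ and $n$ on $\tilde S$ with $h(l,n)=-1$. Since $\det h=-1$, we can order them so that $\det(l,n)=1$. Hence
\begin{equation}\label{frame}
\dd l=\omega\,l+\alpha\,n,\qquad \dd n=\beta\,l-\omega\,n
\end{equation}
for some 1-forms $\omega,\alpha,\beta$. Differentiating $h(l,l)=h(n,n)=0$ gives $h(l,P_il)=\alpha_i$ and $h(n,P_in)=\beta_i$. As $P_i$ is traceless and self-adjoint, this means
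\begin{equation}\label{P}
P_il=-\alpha_in,\qquad P_in=-\beta_il.
\end{equation}
From (\ref{frame}) and (\ref{P}) we find
\begin{equation}
(\partial_iP^i)l=\partial_i(P^il)-P^i\partial_il=-(\dv\alpha-2\omega\cdot\alpha)\,n,
\end{equation}
and likewise for $n$. The null components of (\ref{Rab}) thus read
\begin{align}
\dv\alpha-2\omega\cdot\alpha&=-s_l,& s_l&=\tr Q_l^2+R_{ab}l^al^b,\label{eql}\\
\dv\beta+2\omega\cdot\beta&=-s_n,& s_n&=\tr Q_n^2+R_{ab}n^an^b,\label{eqn}
\end{align}
with $Q_l=l^aQ_a$ and $Q_n=n^aQ_a$. The Ricci terms vanish by (\ref{Einstein}), and we only keep them for later use. Since $\gamma$ is positive definite, $s_l$ and $s_n$ are non-negative, and both vanish only if $Q=0$. Finally, we have $\tr(P_iP^i)=2\alpha\cdot\beta$, and the trace of (\ref{Rij}) yields
\begin{equation}\label{Gauss}
K=G_{ab}l^an^b+\alpha\cdot\beta=K_++\alpha\cdot\beta.
\end{equation}

\section{The solution with a spherical cross section}
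Our first result is the following.

\medskip
\noindent\textbf{(A)} \emph{If one cross section of a homogeneous field is diffeomorphic to a sphere, then $K_+>0$ and a neighborhood of it is isometric to an open set $O\times S^2$ of (\ref{product}). If, in addition, the spacetime is timelike geodesically complete, then all cross sections are spheres and the metric is locally (\ref{product}) everywhere.}
\medskip

Let $S=\tilde S$ be the sphere. As it is simply connected, we can write $l=\rho(\cos\theta,\sin\theta)$ with smooth real functions $\rho>0$ and $\theta$. The angle $\theta$ measures the tilt of one edge of the light cone. Equation (\ref{frame}) gives $\alpha=\det(l,\dd l)=\rho^2\dd\theta$, and (\ref{eql}) turns into
\begin{equation}\label{theta}
\Delta\theta+2(\dd\ln\rho-\omega)\cdot\dd\theta=-s_l/\rho^2\leq0.
\end{equation}
The function $\theta$ attains its minimum on $S$, so it is constant by Hopf's strong maximum principle \cite{GT}. Therefore, $\alpha=0$ and $s_l=0$. The same argument applied to $n$ gives $\beta=0$ and $s_n=0$. We thus have $P=Q=0$ on $S$. By (\ref{Gauss}), $K=K_+$, which is positive by the Gauss-Bonnet theorem.

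Reeb's local stability theorem \cite{CC} states that a compact, simply connected leaf of a foliation has a neighborhood filled with leaves diffeomorphic to it. The above argument applies to each of these, so $P=Q=0$ near $S$. The normal bundle of $S$ is flat and trivial, and the normal exponential map identifies a neighborhood of $S$ with $O\times S^2$.

Now assume timelike completeness. Given a timelike longitudinal vector at a point of $S$, extend it to a parallel normal field $V$ on $S$ and put $\Phi_\tau(q)=\exp_q(\tau V)$. This map is smooth and defined for all $\tau\geq0$. We claim that $\Phi_\tau$ is always an isometry onto a spherical cross section, with $\partial_\tau\Phi_\tau$ normal and parallel along it. If the claim holds at some $\tau$, the product neighborhood extends it to slightly larger values. If it holds for all $\tau<\tau_0$, then by continuity $\Phi_{\tau_0}$ is an isometric immersion tangent to the transverse planes, with normal and parallel velocity. Its image is open and compact in a cross section, so it covers the whole cross section. An oriented surface covered by a sphere is a sphere, and the covering is one-to-one. This proves the claim.

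In the product neighborhoods we see that $\tau\mapsto\Phi_\tau(c(\tau))$ is a geodesic whenever $c$ is a geodesic of $S$, possibly constant. Every timelike geodesic starting on $S$, to the future or to the past, is of this form for some $V$. Hence no timelike geodesic leaves the union of the spherical cross sections. Any two events of a connected spacetime are joined by a finite chain of future- or past-directed timelike geodesic segments, and (A) follows.

\section{The solution with a rest slice}
We now drop the assumption that a closed cross section exists.

\medskip
\noindent\textbf{(B)} \emph{Let $K_+>0$, and let $\Sigma$ be a rest slice of a homogeneous field. Suppose that the closed metric ball in $\Sigma$ with center $p$ and radius}
\begin{equation}\label{radius}
R>\frac{4\pi}{\sqrt{15K_+}}
\end{equation}
\emph{is compact. Then the cross section through $p$ is a sphere, so that (A) applies.}

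\smallskip
\noindent\textbf{(C)} \emph{Let $K_+\geq0$, and let $\Sigma$ be a complete rest slice of a homogeneous field. Then the metric is locally (\ref{product}) near $\Sigma$ and throughout any globally hyperbolic region that has $\Sigma$ as a Cauchy surface.}
\medskip

Let $S$ be a leaf of the foliation of $\Sigma$ by the transverse planes. In a chart (\ref{Darboux}), $\Sigma$ consists of the points whose coordinates $x$ lie on a certain curve, with $y$ arbitrary. The tangent to this curve does not depend on $y$. There is thus a \emph{constant} vector $X\in\mathbb R^2$ that is spacelike at every point of $\tilde S$. Boosting $l$ and $n$, and reversing $X$ if necessary, we arrange
\begin{equation}
X=\mathrm e^u(l-n)/\sqrt2,
\end{equation}
where $\mathrm e^u$ measures the distance to the neighboring cross sections in $\Sigma$. Inserting (\ref{frame}) into $\dd X=0$ gives
\begin{equation}\label{ab}
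\alpha=\dd u-\omega,\qquad\beta=\dd u+\omega.
\end{equation}
The sum of (\ref{eql}) and (\ref{eqn}), and equation (\ref{Gauss}), become
\begin{align}
\Delta u&=-2|\omega|^2-\tfrac12(s_l+s_n),\label{super}\\
K&=K_++|\dd u|^2-|\omega|^2.\label{Gauss2}
\end{align}
The curvature $K$ need not be positive. However, the term with the wrong sign cancels in the combination
\begin{equation}\label{key}
K-\tfrac12\Delta u\geq K_++|\dd u|^2.
\end{equation}
The left-hand side is $\mathrm e^u\hat K$, where $\hat K$ is the curvature of $\hat\gamma=\mathrm e^u\gamma$. To exploit this, we adapt the weighted-geodesic method of Schoen and Yau \cite{SY} and Fischer-Colbrie \cite{FC} for stable minimal surfaces.

Suppose the closed ball of radius $R$ about $p$ in $\Sigma$ is compact. Geodesics of $S$ from $p$ cannot leave it before reaching length $R$, so they exist up to that length. By the Hopf-Rinow argument, the closed $\gamma$-ball $B_R\subset\tilde S$ about a lift of $p$ is compact as well. Either $\tilde S=B_R$, or there are points at $\gamma$-distance $R$ from the center. In the latter case, take a curve of least $\hat\gamma$-length from the center to these points. It is a minimizing $\hat\gamma$-geodesic. We parametrize it by its $\gamma$-length $r\in[0,L]$, where $L\geq R$, and denote $\dd/\dd r$ by a prime. The second variation of the $\hat\gamma$-length gives
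\begin{equation}
\int_0^L\mathrm e^{-u/2}\left[\psi'^2-\left(K-\tfrac12\Delta u\right)\psi^2\right]\dd r\geq0
\end{equation}
for every piecewise smooth $\psi$ vanishing at the ends. With $\psi=\mathrm e^{u/4}\chi$ and (\ref{key}), we obtain
\begin{equation}\label{index}
\int_0^L\left(\chi'+\tfrac14u'\chi\right)^2\dd r\geq\int_0^L\left(K_++u'^2\right)\chi^2\,\dd r.
\end{equation}

Let first $K_+>0$. The identity
\begin{equation}
\left(\chi'+\tfrac14u'\chi\right)^2=\tfrac{16}{15}\chi'^2+u'^2\chi^2-\tfrac1{15}\left(\chi'-\tfrac{15}4u'\chi\right)^2
\end{equation}
reduces (\ref{index}) to $K_+\int\chi^2\leq\frac{16}{15}\int\chi'^2$. For $\chi=\sin(\pi r/L)$ this says $L\leq4\pi/\sqrt{15K_+}$, contradicting (\ref{radius}). Therefore, $\tilde S$ is compact and hence a sphere, and so is the oriented surface $S$. Being compact, $S$ is an entire cross section, which proves (B). If $\Sigma$ is complete, (B) applies at each of its points, and the metric is locally (\ref{product}) near $\Sigma$.

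Next, let $K_+=0$ and let $\Sigma$ be complete, so that $R$ is arbitrary. We begin by showing that $\hat\gamma$ is complete, which needs proof only if $\tilde S$ is not compact. The triangle inequality in (\ref{index}) gives $\int u'^2\chi^2\leq\frac{16}9\int\chi'^2$. For $1\leq T\leq R/2$, take $\chi=\sqrt r$ on $[1,T]$, falling linearly to zero at $r=0$ and $r=2T$, and zero beyond. Then $\int\chi'^2=2+\frac14\ln T$, and the Cauchy-Schwarz inequality yields
\begin{align}
|u(T)-u(1)|&\leq\left(\ln T\int_1^Tr\,u'^2\,\dd r\right)^{1/2}\nonumber\\
&\leq\tfrac23(4+\ln T).
\end{align}
The point $r=1$ lies in $B_1$, so $u(1)$ is bounded independently of $R$. Hence $\mathrm e^{u/2}\geq C\,r^{-1/3}$ on $[1,R/2]$ with $C>0$ independent of $R$. The $\hat\gamma$-distance from the center to the edge of $B_R$ thus diverges with $R$, and $\hat\gamma$ is complete.

A complete surface with $\hat K\geq0$ has finite total curvature by Cohn-Vossen's inequality \cite{CV}, and its balls of radius $\hat r$ have area at most $\pi\hat r^2$. The first fact and (\ref{key}) give $\int_{\tilde S}|\dd u|^2<\infty$. Let $\eta$ equal one up to $\hat\gamma$-distance $\hat r$ from the center and fall linearly to zero at $2\hat r$. The second fact and the conformal invariance of the Dirichlet integral give $\int|\dd\eta|^2\leq4\pi$. With $\phi=\frac\pi2-\arctan u\in(0,\pi)$, integration by parts yields
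\begin{equation}
\int_{\tilde S}\eta\left(-\phi\,\Delta u+\frac{|\dd u|^2}{1+u^2}\right)=\int_{\tilde S}\phi\,\dd\eta\cdot\dd u.
\end{equation}
The right-hand side tends to zero as $\hat r\to\infty$, since $\dd\eta$ is supported where the remaining energy of $u$ tends to zero. Both terms on the left are non-negative by (\ref{super}), so $u$ is constant. Equations (\ref{super}) and (\ref{ab}) then give $\omega=\alpha=\beta=0$ and $s_l=s_n=0$. We conclude that $P=Q=0$ and $K=K_+$ everywhere on $\Sigma$.

It remains to leave the slice. Since $P=Q=0$ on $\Sigma$, its metric is locally $\dd z^2+\gamma(K_+)$, the electric field vanishes, and the magnetic field is $f\partial_z$. The components of the extrinsic curvature with a transverse index are linear in $P$ and $Q$, so this tensor is $k\,\dd z^2$. The momentum constraint reads $\partial_ik=0$, so $k=k(z)$. The same data are induced in (\ref{product}) on the product of the second factor with a spacelike curve of geodesic curvature $k(z)$ in the first. By local uniqueness in the Einstein-Maxwell Cauchy problem \cite{CB}, the metric is locally (\ref{product}) near $\Sigma$ for $K_+=0$ as well.

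Finally, we propagate this for any $K_+\geq0$. Denote the Riemann tensor by $\mathcal R$ and any sum of contractions with constant coefficients by $\ast$. The Maxwell equations and Bianchi identities imply $\Box F=\mathcal R\ast F$ and $\Box\mathcal R=\mathcal R\ast\mathcal R+\nabla^2(F\ast F)$. Differentiating, we find
\begin{align}
\Box\nabla F&=\mathcal R\ast\nabla F+F\ast\nabla\mathcal R,\nonumber\\
\Box\nabla^2F&=\mathcal R\ast\nabla^2F+\nabla F\ast\nabla\mathcal R+F\ast\nabla^2\mathcal R,\\
\Box\nabla\mathcal R&=\mathcal R\ast\nabla\mathcal R+\nabla F\ast\nabla^2F+F\ast\nabla^3F.\nonumber
\end{align}
On the given spacetime, this is a linear homogeneous wave system with smooth coefficients for $(\nabla F,\nabla^2F,\nabla\mathcal R)$. The unknown vanishes near $\Sigma$, and hence throughout any globally hyperbolic region with Cauchy surface $\Sigma$ \cite{BGP}. Thus $P=Q=0$ there, which proves (C).

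In particular, a static solution with complete slices, a homogeneous field, and $\Lambda\geq-f^2$ is locally (\ref{product}) everywhere, whatever its spatial symmetry. The relation $f^2=\Lambda$ of \cite{Zofka} singles out the member whose longitudinal factor is flat.

\section{The range of the uniqueness}
The bound on $\Lambda$ in (C) cannot be lowered. Take (\ref{wave}) with $H=2b+\mathrm{Re}\,\zeta$ on the disk $|\zeta|<b$. Since $\partial_iH\neq0$, we have $P\neq0$ everywhere and the metric is nowhere (\ref{product}). The hypersurface $v=0$ is a rest slice with the metric $H\dd w^2+\gamma$, where $b<H<3b$. For any $K_+<0$, the choice $b=|K_+|^{-1/2}$ makes $\gamma$ the whole hyperbolic plane, and the slice is complete.

The same example tests (B). For $K_+>0$, the balls about $\zeta=0$ are compact for all radii below $2K_+^{-1/2}\arctan(b\sqrt{K_+})$, which tends to $\pi/\sqrt{K_+}$ as $b\to\infty$. The best constant in (\ref{radius}) therefore lies between $\pi$ and $4\pi/\sqrt{15}\approx1.033\,\pi$. For $K_+=0$, the same family shows that no finite radius suffices.

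Completeness is needed in the second part of (A). To see this, let $K_+>0$ and $H=a(w)\,\mathrm{Re}\,\zeta$, with a smooth $a$ that vanishes precisely for $w\leq0$, and remove the points $\zeta=\infty$, $w\geq0$. The cross sections are spheres before the wave arrives, while $P\neq0$ afterwards.

Ozsv\'ath's metric (\ref{Ozs}) has $K_+=2a^2>0$, yet its cross sections are complete flat planes. The rest slice in (B) and (C) thus cannot be replaced by completeness of the cross sections. The isometries $y\to y+1$ and $(t,x)\to(t-\sqrt8(z-1),x+1)$ produce a quotient whose cross sections at $z=1$ are tori. Hence the sphere in (A) cannot be replaced by an arbitrary closed surface.

The deficit angle found in \cite{Zofka} can be accommodated. Suppose a cross section lying in a rest slice is conformal to a closed surface with finitely many points removed, and that $u$ is single-valued and bounded below on it. By (\ref{super}), $u$ is superharmonic. It then extends superharmonically across the missing points and is constant. As before, $P=Q=0$ and $K=K_+$ on this cross section, now for any $\Lambda$.

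We can also add uncharged matter. The argument leading from (\ref{theta}) to $P=Q=0$ only uses $R_{ab}l^al^b\geq0$ and $R_{ab}n^an^b\geq0$, so it holds under the null energy condition. Inequality (\ref{key}) further needs $G_{ab}l^an^b\geq K_+$, which holds if the added matter obeys the dominant energy condition. Under these respective conditions we still obtain $s_l=0$, and thus $R_{ab}l^al^b=0$, on a spherical cross section or on a complete rest slice with $K_+\geq0$. A perfect fluid must have a vanishing sum of energy density and pressure there. In these settings, dust and radiation fluids are therefore incompatible with an exactly homogeneous magnetic field.

We have not classified the homogeneous fields with $\Lambda<-f^2$. Since Ozsv\'ath's solution has $\Lambda<0$, it also remains open whether, for $\Lambda\geq0$, geodesic completeness alone can take the place of the rest slice.

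\end{document}
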